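\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\Bb}{\overline B}

\begin{document}

\title[Nonradial solutions for the critical H\'enon equation]
{Nonradial positive solutions for the critical H\'enon equation in the whole range $0<\al<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the equation
$$
-\Delta u=|x|^\al u^{\frac{N+2\al+2}{N-2}}\quad\hbox{in }\R^N,\qquad N\ge3,
$$
and prove that it has nonradial positive solutions for every $\al\in(0,2)$. Together with known results, this shows that all positive solutions are radially symmetric if and only if $\al\le0$, with the only possible exception of $\al=2$ in odd dimensions. For each group $O(j)\times O(N-j)$ with $j<N/2$, we also find the exact set of $\al\in(0,2]$ for which an invariant nonradial solution exists. The problem is supercritical even within these symmetry classes. Compactness comes from a convexity property which is preserved along branches of solutions.
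\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems describe the positive solutions of $-\Delta u=u^p$ in $\R^N$, $N\ge 3$. By \cite{GS} there are none when $1<p<\frac{N+2}{N-2}$, and by \cite{CGS} all of them are radially symmetric and explicit when $p=\frac{N+2}{N-2}$. It is natural to ask how much of this survives for the H\'enon equation $-\Delta u=|x|^\al u^p$, where $\al>-2$.

The first theorem survives in full: there are no positive solutions when $1<p<\frac{N+2\al+2}{N-2}$, as shown by Garc\'{\i}a-Meli\'an \cite{GM} (see also \cite{GW}). The second one leads to the critical problem
\begin{equation}\label{P}
-\Delta u=|x|^\al u^{p}\quad\hbox{in }\R^N,\qquad p=p_\al=\frac{N+2\al+2}{N-2},
\end{equation}
whose positive radial solutions are the dilations $\mu^{\frac{N-2}2}U_\al(\mu x)$, $\mu>0$, of
$$
U_\al(x)=\big((N+\al)(N-2)\big)^{\frac1{p-1}}\big(1+|x|^{2+\al}\big)^{-\frac{N-2}{2+\al}} .
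$$

\begin{quotation}
{\bf Question A.} For which values of $\al$ is every positive solution of \eqref{P} radially symmetric?
\end{quotation}

\medskip

Symmetry holds for $-2<\al<0$. This was proved for solutions of finite energy in \cite{CC}, \cite{DEL}, and for all solutions in \cite{GM}. In the other direction, Gladiali, Grossi and Neves \cite{GGN} found nonradial solutions bifurcating from $U_\al$ at each positive even integer $\al$. For $\al=2$ and $N$ even they obtained explicit ones, namely suitable multiples of
\begin{equation}\label{explicit}
\big(1+|x|^4-2\lambda(|x'|^2-|x''|^2)\big)^{-\frac{N-2}4},\qquad x',x''\in\R^{N/2},\quad 0<|\lambda|<1 .
\end{equation}
They conjectured that their branches stay at the even values of $\al$. This is what happens for finite mass solutions of $-\Delta u=|x|^\al e^u$ in the plane \cite{PT}. Jiang and Xiong disproved the conjecture by a local analysis near some of those values (see the account in \cite{Le}).

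The best result we know is due to Le \cite{Le}, who obtained a nonradial solution for every $\al>2$ by minimizing in a cone of monotone functions. That paper also covers a small interval to the left of $2$, and announces concentration constructions near $\al=0$ and near some interior values. It leaves open the interval $(0,2)$ as a whole.

This interval is of a different nature. It contains no bifurcation point of $U_\al$. Moreover, the solutions of \cite{Le} for $\al>2$ are largest on a sphere of codimension two, so that every exponent is subcritical for them. Those which leave $U_2$ towards $\al<2$ are largest on sets of high codimension, for which $p$ is supercritical. A blow-up argument then leads to a Lane--Emden equation which does have bounded positive solutions, and no contradiction follows.

\medskip

We now state our results. Solutions are understood in the weak sense in $H^1_{\rm loc}(\R^N)\cap L^\infty_{\rm loc}(\R^N)$. For $\al>0$, positive solutions belong to $C^2(\R^N)\cap C^\infty(\R^N\setminus\{0\})$.

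\begin{theorem}\label{th1}
Assume $N\ge3$ and $0<\al<2$. Then problem \eqref{P} has a nonradial positive solution. More precisely, it has at least
$$
\left\lceil \frac{(N-2)\al}{\al+2}\right\rceil
$$
such solutions in $D^{1,2}(\R^N)$, no two of which are related by a dilation and an orthogonal transformation.
\end{theorem}

This answers Question A in all even dimensions, and up to one value of $\al$ in odd dimensions.

\begin{corollary}\label{cor}
Assume $N\ge3$ and $\al>-2$, with $\al\neq2$ if $N$ is odd. Then every positive solution of \eqref{P} is radially symmetric about some point if and only if $\al\le0$.
\end{corollary}

Both statements follow from a finer one. For $1\le j\le N-1$, write $x=(x',x'')\in\R^j\times\R^{N-j}$ and set
$$
G_j=O(j)\times O(N-j),\qquad \al_j=\frac{2(j-1)}{N-j-1}\in[0,+\infty].
$$
At $\al=\al_j$, the exponent $p_\al$ is the Sobolev exponent in dimension $N-j+1$. Note that $\al_1=0$ and $\al_{N-1}=+\infty$, and that $\al_j<2$ exactly when $j<N/2$.

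\begin{theorem}\label{th3}
Assume $N\ge3$, $1\le j\le N-1$ and $j\ne N/2$.
\begin{itemize}
\item[(a)] If $\al$ lies strictly between $\al_j$ and $2$, then \eqref{P} has a positive $G_j$-invariant solution which equals its Kelvin transform and which, on every sphere centered at the origin, is a strictly increasing function of $|x'|$.
\item[(b)] If $j<N/2$, and either $0<\al\le\al_j$ or $\al=2$, then every positive $G_j$-invariant solution of \eqref{P} is a dilation of $U_\al$.
\end{itemize}
\end{theorem}

Thus, for $j<N/2$ and $0<\al\le2$, a nonradial $G_j$-invariant solution exists if and only if $\al_j<\al<2$. The case $j=N-1$ of (a) is Le's existence theorem, for which we get a different proof along the way. We do not decide the case $\al=2$ with $N$ odd, which is also left open in \cite{Le}. By (b), it cannot be settled by a solution with any of the symmetries $G_j$.

\medskip

The main point is (a) for $j<N/2$. We follow the solutions which bifurcate from $U_2$ by means of the Leray--Schauder degree. We do not try to bound all solutions, but only those with a certain convexity property. Let $t=\log|x|$ and $\sin\psi=|x'|/|x|$. For a suitable $k\in(1,\frac43]$, we show that along the branch
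$$
\frac{\big(|x|^{\frac{N-2}2}u\big)^{-\frac{2k}{N-2}}}{\cosh kt}
\quad\hbox{is a locally convex function of}\quad
\Big(\tanh kt,\ \frac{\cos k\psi}{\cosh kt}\Big).
$$
This forces a blow-up limit to decay faster than any supercritical solution can.

Preserving convexity by a constant rank theorem and a continuity argument is an idea of Caffarelli and Friedman \cite{CF} and Korevaar and Lewis \cite{KL}; see also \cite{Ke}, \cite{BG}. What is specific here is the choice of variables. For $k=1$ they give the Klein model of hyperbolic space, but then the required structure condition holds only for $\al\le1$. The freedom in $k$ lets us reach every $\al<2$. Part (b) is obtained from a Pohozaev type identity and from a two-dimensional weighted version of the argument of Dolbeault, Esteban and Loss \cite{DEL}.

\medskip

The paper is organized as follows. Section 2 contains the functional setting, the integral identity and the local picture at $\al=2$. In Section 3 we prove the convexity property and the a priori bounds. The main results are proved in Section 4.

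\section{Preliminaries}

From now on $\al>0$, the integer $j\neq N/2$ is fixed, and ``invariant'' means $G_j$-invariant. We write
$$
n=N-2,\quad a=j-1,\quad b=N-j-1,\quad \ell=1+\frac\al2,\quad m=\frac2{p-1}=\frac n{2\ell},
$$
so that $a+b=n$ and $\al_j=2a/b$. We use the variables $t\in\R$, $\psi\in[0,\frac\pi2]$ given by $|x'|=e^t\sin\psi$, $|x''|=e^t\cos\psi$. A smooth invariant function in $\R^N\setminus\{0\}$ is a smooth function of $(t,\psi)$ which is even about $\psi=0$ and $\psi=\frac\pi2$. Up to a factor, the only invariant spherical harmonic of degree two is
$$
Y=\sin^2\psi-\frac jN .
$$
If $u$ is an invariant solution of \eqref{P}, then $w=|x|^{n/2}u$ satisfies
\begin{equation}\label{cyl}
w_{tt}+w_{\psi\psi}+(a\cot\psi-b\tan\psi)w_\psi-\frac{n^2}4w+w^p=0 .
\end{equation}

The following fact is contained in \cite{GM}. See Theorem 9(b) there and its proof, and the first step in the proof of Theorem 2, which does not use the sign of $\al$.

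\begin{lemma}\label{kelvin}
For every positive solution $u$ of \eqref{P} there is $t_0\in\R$ such that $w=|x|^{n/2}u$ is even with respect to $t=t_0$ and nondecreasing in $t$ for $t<t_0$.
\end{lemma}

A positive invariant solution will be called \emph{normalized} if $w$ is even in $t$. This can always be achieved by a dilation. Since $w$ is not periodic, it then holds that $t_0=0$. The only radial normalized solution is $U_\al$. A normalized solution equals its Kelvin transform, and hence lies in $D^{1,2}(\R^N)$. Multiplying \eqref{cyl} by $w_t$ and integrating from $t=-\infty$, we get
\begin{equation}\label{ham}
\int_{S^{N-1}}\Big(w_t^2-w_\psi^2-\frac{n^2}4w^2+\frac2{p+1}w^{p+1}\Big)=0\qquad\hbox{for all }t .
\end{equation}

Let $B$ be the unit ball, $E$ the space of invariant functions in $C(\Bb)$, and $E_+$ the open set of those which are positive on $\Bb$. Let $\mathcal G$ be the inverse of $-\Delta$ in $B$ under the condition $\partial_\nu u+\frac n2u=0$ on $\partial B$. It is compact on $E$. The boundary condition says that $w_t=0$ at $t=0$. Therefore normalized solutions correspond to the zeros of the smooth map
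$$
T:(0,+\infty)\times E_+\to E,\qquad T(\al,u)=u-\mathcal G\big(|x|^\al u^{p_\al}\big).
$$

We need some uniform information at the origin. Let us say that a sequence of invariant functions $h_i$ is \emph{controlled} if it is bounded in $C^2(\Bb)$, $\Delta h_i(0)=0$, and for some $\gamma\in(0,1)$
$$
|D^\nu h_i(x)|\le C_\nu|x|^{2+\gamma-\nu}\qquad\hbox{for }0<|x|\le1,\quad \nu\ge3 .
$$
Invariance gives $\nabla h_i(0)=0$. So, by the chain rule, a smooth function of finitely many controlled sequences is controlled. If a controlled sequence converges uniformly, then it converges in $C^2(\Bb)$ and in $C^\infty_{\rm loc}(\Bb\setminus\{0\})$, and
\begin{equation}\label{taylor}
h_i=h_i(0)+c_i|x|^2Y+R_i,\qquad |D^\nu R_i|\le C_\nu|x|^{2+\gamma-\nu}\quad(\nu\ge0).
\end{equation}
Here the $c_i$ converge to the corresponding coefficient of the limit.

\begin{lemma}\label{reg}
Let $u_i$ be normalized solutions, bounded in $E$, with parameters $\al^i\to\al>0$. Then a subsequence is controlled and converges to a normalized solution. Along it, the sequence $(u_i-U_{\al^i})/s_i$ is also controlled, for any numbers $s_i\ne0$ which make it bounded in $E$.
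\end{lemma}

\begin{proof}
The equation $T=0$ bounds $\|u_i\|_\infty$ away from zero. By the compactness of $\mathcal G$ and the strong maximum principle, a subsequence converges in $E$ to a normalized solution.

After Kelvin reflection, each of the two sequences is bounded in $B_2$ and solves there an equation $-\Delta h_i=|x|^{\al^i}V_ih_i$, where $V_i$ is a smooth function of $(\al^i,u_i,U_{\al^i})$. Hence $\Delta h_i(0)=0$, and $h_i$ is bounded in $C^{2,\gamma}(B_{3/2})$ for $\gamma<\min\{\al,1\}$. The second order Taylor polynomial of $h_i$ is harmonic and the remainder is $O(|x|^{2+\gamma})$. Interior estimates for the remainder on dyadic annuli give, inductively, the bounds on all derivatives.
\end{proof}

Angular monotonicity will be measured by the function
$$
q=q[u]=\frac{u_\psi}{r_1r_2}=\frac{u_{r_1}}{r_1}-\frac{u_{r_2}}{r_2},\qquad r_1=|x'|,\quad r_2=|x''| .
$$
Since $u_{r_1}/r_1=\int_0^1u_{r_1r_1}(\lambda r_1,r_2)\,d\lambda$, and similarly for $r_2$, the map $u\mapsto q[u]$ is continuous from invariant functions in $C^2(\Bb)$ to $C(\Bb)$. In \eqref{taylor} we have $q[h_i](0)=2c_i$. A normalized solution will be called \emph{monotone} if $q>0$ on $\Bb$.

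\begin{lemma}\label{mono}
A normalized solution with $u_\psi\ge0$ is either radial or monotone.
\end{lemma}

\begin{proof}
The function $(x_{j+1}\partial_1-x_1\partial_{j+1})u=x_1x_{j+1}\,q$ solves the linearized equation. This means that $q$, seen as a function of $(r_1,r_2)$ on $\R^{j+2}\times\R^{N-j+2}$, satisfies $-\Delta q=p|x|^\al u^{p-1}q$ away from the origin. The origin is removable because $q$ is continuous. As $q\ge0$, the strong maximum principle gives $q\equiv0$ or $q>0$ everywhere.
\end{proof}

The next identity tells us on which side of $\al=2$ the monotone solutions lie.

\begin{lemma}\label{poho}
Every normalized solution satisfies
\begin{equation}\label{id}
\frac{N-2j}{N}\int_{\R^N}\frac{u_\psi^2}{|x|^4}\,dx=\frac{2-\al}{p+1}\int_{\R^N}|x|^{\al-2}\,Y\,u^{p+1}\,dx .
\end{equation}
In particular, $U_2$ is the only normalized solution for $\al=2$.
\end{lemma}

\begin{proof}
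Let $r=|x|$ and $V=r^{-2}\nabla(r^2Y)$. Multiplying \eqref{P} by $V\cdot\nabla u$ gives
$$
\int_{\R^N}\Big(DV[\nabla u,\nabla u]-\tfrac12(\operatorname{div}V)|\nabla u|^2\Big)=-\frac1{p+1}\int_{\R^N}\operatorname{div}(r^\al V)\,u^{p+1}.
$$
There are no boundary terms, since $|V|\le C/r$, $u\in C^2(\R^N)$, and $u+r|\nabla u|=O(r^{2-N})$ at infinity.

As $r^2Y$ is harmonic, $\operatorname{div}V=-4Y/r^2$ and $\operatorname{div}(r^\al V)=2(\al-2)r^{\al-2}Y$. In the orthonormal frame of the coordinates $(r,\psi)$ we have $\nabla u=(u_r,u_\psi/r)$ and
$$
\nabla(r^2Y)=r(2Y,Y'),\qquad D^2(r^2Y)=\begin{pmatrix}2Y&Y'\\ Y'&Y''+2Y\end{pmatrix}.
$$
Hence $r^2DV[\nabla u,\nabla u]=-2Yu_r^2+(Y''+2Y)u_\psi^2/r^2$, and the integrand on the left equals $(Y''+4Y)u_\psi^2/r^4$. Finally, $Y''+4Y=2(N-2j)/N$.
\end{proof}

We close the section with the bifurcation from the radial solution. For $j=1$ this is essentially known; see \cite{GGN}, \cite{Le}.

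\begin{lemma}\label{local}
{\rm (a)} If a sequence of monotone solutions, with parameters tending to $\al>0$, converges in $E$ to $U_\al$, then $\al=2$.

{\rm (b)} Near $(2,U_2)$, the nonradial zeros of $T$ are the points $(\al(s),u_s)$, $0<|s|<s_0$, of a smooth curve with $\al(0)=2$ and
$$
\frac{u_s-U_{\al(s)}}{s}\to Z:=\frac{|x|^2Y}{(1+|x|^4)^{\frac{N+2}4}}\quad\hbox{in $E$, as }s\to0 .
$$
The number $\al'(0)$ is nonzero and has the sign of $2j-N$. The operator $D_uT(\al(s),u_s)$ is invertible for $s\ne0$, and $u_s$ is monotone if and only if $s>0$.
\end{lemma}

\begin{proof}
Multiplication by $|x|^{n/2}$ turns the kernel of $D_uT(\al,U_\al)$ into the space of invariant, even, decaying solutions of $L\phi=0$ on $\R\times S^{N-1}$, where
$$
L=-\partial_t^2-\frac{\ell^2(m+1)(m+2)}{\cosh^2\ell t}-\Delta_{S^{N-1}}+\frac{n^2}4 .
$$
The first two terms form the P\"oschl--Teller operator. Its eigenvalues are $-\ell^2(m+1-i)^2$, for integers $0\le i<m+1$, and the eigenfunctions have the parity of $i$. On spherical harmonics of degree $\nu$, the last two terms equal $(\nu+\frac n2)^2$. So a kernel appears only if $\nu=\ell(1-i)$, and evenness excludes $i=1$. The kernel therefore consists of the functions $(\cosh\ell t)^{-m-1}Y_\ell$, where $Y_\ell$ is an invariant spherical harmonic of degree $\ell$.

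(a) By Lemma \ref{reg}, the differences between the given solutions and the radial ones, divided by their norms, subconverge to a nonzero element of the kernel which is nondecreasing in $\psi$. A nonconstant nondecreasing function of $\psi$ is not orthogonal to $Y$ on $S^{N-1}$, because $Y$ is increasing and has zero mean. Hence $\ell=2$.

(b) For $\al=2$ the kernel is spanned by $Z$. The corresponding eigenvalue $(2+\frac n2)^2-(\ell+\frac n2)^2$ of $L$ has nonzero derivative in $\al$. This is the transversality condition of Crandall and Rabinowitz \cite{CR1}, whose theorem gives the curve.

By Lemma \ref{reg}, $q[u_s]/s\to q[Z]=2(1+|x|^4)^{-\frac{N+2}4}$ uniformly on $\Bb$, which proves the assertion on monotonicity. Next, \eqref{id} gives
$$
(N-2j)\,s^2\,(C_1+o(1))=(2-\al(s))\,s\,(C_2+o(1))
$$
with $C_1,C_2>0$, since the radial solution does not contribute to either integral. This proves the assertion on $\al'(0)$. By \cite[Theorem 1.16]{CR2}, the eigenvalue of $D_uT(\al(s),u_s)$ close to zero is asymptotic to a nonzero multiple of $s\al'(s)$, and invertibility follows.
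\end{proof}

\section{Convexity and a priori bounds}

Throughout this section $j<N/2$, that is $a<b$, and $\al_j<\al\le2$. We set
$$
\ka=\min\Big\{\frac13,\frac{\al+\al_j}4\Big\},\qquad k=1+\ka,\qquad M=\frac n{2k},
$$
and $\sigma=M(p-1)-2=\frac{2+\al}k-2$. These numbers depend continuously on $\al$. We have $0<\ka<\frac\al2$, and also $\ka>\frac{\al-1}3$ when $\al<2$. Hence
\begin{equation}\label{param}
M>m;\qquad 0<\sigma<1\ \hbox{ if }\al<2;\qquad \ka=\tfrac13\ \hbox{ or }\ \tfrac ab<\ka .
\end{equation}
For a normalized solution, the function $f=w^{-1/M}=e^{-kt}u^{-1/M}$ satisfies
\begin{multline}\label{eqf}
f\big(f_{tt}+f_{\psi\psi}+(a\cot\psi-b\tan\psi)f_\psi\big)\\
=(M+1)(f_t^2+f_\psi^2)-Mk^2f^2+\frac1Mf^{-\sigma}.
\end{multline}

We introduce the variable $\xi=\cos k\psi\in[\xi_0,1]$, where $\xi_0=\cos\frac{k\pi}2<0$. A smooth function of $(t,\psi)$ which is even in $\psi$ is a smooth function of $(t,\xi)$ up to $\xi=1$. Its derivatives of order at most two in $(t,\xi)$ are bounded by those of order at most four in $(t,\psi)$. Define
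$$
H[f]=\begin{pmatrix}f_{tt}-k^2(f-\xi f_\xi)&f_{t\xi}\\ f_{t\xi}&f_{\xi\xi}\end{pmatrix}.
$$
The linear operator $H$ annihilates $e^{kt}$, $e^{-kt}$ and $\xi$. Multiplying $H[f]$ on both sides by $\operatorname{diag}(1,-k\sin k\psi)$, we obtain its form in the variables $(t,\psi)$:
$$
A[f]=\begin{pmatrix}f_{tt}-k^2f-k\cot(k\psi)f_\psi&f_{t\psi}\\ f_{t\psi}&f_{\psi\psi}-k\cot(k\psi)f_\psi\end{pmatrix}.
$$
A monotone solution will be called \emph{admissible} if $H[f]$ is positive definite on $\R\times[\xi_0,1]$.

We first show that admissibility is an open property, and that it holds at the start of the branch.

\begin{lemma}\label{open}
{\rm (a)} If $\al_j<\al<2$ and $u$ is admissible, then all zeros of $T$ close to $(\al,u)$ are admissible.

{\rm (b)} The solutions $u_s$ of Lemma \ref{local} are admissible for small $s>0$.
\end{lemma}

\begin{proof}
We claim that the matrix
$$
H_0(\psi)=e^{-(2-k)t}H\big[-e^{(2-k)t}Y\big]
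$$
is positive definite for $0\le\psi\le\frac\pi2$. Write $-Y=\frac12\cos2\psi-\frac{N-2j}{2N}$. For $0<\psi<\frac\pi2$, a computation shows that $e^{-(2-k)t}A[\frac12e^{(2-k)t}\cos2\psi]$ equals
$$
\big(k\cot k\psi-(1-\ka)\cot\psi-2\ka\cot2\psi\big)\sin(2\psi)\,I+2(1-\ka)\,\mathbf v\otimes\mathbf v,
$$
where $\mathbf v=(\cos\psi,-\sin\psi)$. The coefficient of $I$ is nonnegative, because $z\cot z$ is concave on $(0,\pi)$ and $k=(1-\ka)\cdot1+\ka\cdot 2$. So $\frac12\cos2\psi$ contributes to $H_0$ a positive semidefinite matrix whose $(2,2)$ entry is at least $2(1-\ka)\sin^2\psi/(k\sin k\psi)^2\ge c>0$. By continuity this also holds at the endpoints. The constant term contributes $\operatorname{diag}\big(2\ka\frac{N-2j}N,0\big)$, and the claim follows.

Now let $h_i$ be a uniformly convergent controlled sequence with $\lim c_i<0$ in \eqref{taylor}, and let $k_i\to k$. With $H$ and $H_0$ formed with $k_i$, we have
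$$
H[e^{-k_it}h_i]=e^{(2-k_i)t}\big(-c_iH_0+O(e^{\gamma t})\big),\qquad t\le 0,
$$
uniformly in $i$. Hence there is $t_1<0$ such that
\begin{equation}\label{tail}
H[e^{-k_it}h_i]>0\qquad\hbox{for $t\le t_1$ and all large $i$.}
\end{equation}

(a) Let $(\al^i,u_i)\to(\al,u)$ be zeros of $T$. By Lemma \ref{reg}, $u_i$ is monotone for large $i$. Since $q[u](0)>0$, we can apply \eqref{tail} to $h_i=u_i^{-1/M_i}$. For $t_1\le t\le0$ the matrices $H[f_i]$ converge uniformly to $H[f]>0$, as functions of $(t,\psi)$. The region $t>0$ is covered by evenness.

(b) Put $f^0=e^{-kt}U_{\al(s)}^{-1/M}$, which is a multiple of $(\cosh\ell t)^{k/\ell}$. Then
$$
H[f^0]=\operatorname{diag}\Big(\frac{k(\ell-k)}{\cosh^2\ell t}f^0,\,0\Big),\qquad \ell>k.
$$
The function associated with $u_s$ is $f^0+se^{-kt}h_s$. Here $h_s$ is controlled as $s\to0$ and converges to $-\frac1MU_2^{-1-1/M}Z$. For $t\le t_1$, positivity follows from \eqref{tail}.

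For $t_1\le t\le0$, the limit of $e^{-kt}h_s$ is $-Y$ times a positive function of $t$, and $-Y_{\xi\xi}>0$ by the claim. So the diagonal entries of $H[f^0+se^{-kt}h_s]$ are bounded below by $c$ and $cs$, for some $c>0$, while the other entries are $O(s)$. This matrix is positive definite for small $s>0$.
\end{proof}

To prove that admissibility is also a closed property, we have to understand the first order term in \eqref{eqf}. It will appear through the function
\begin{equation}\label{defg}
g=n\cos k\psi+(b\tan\psi-a\cot\psi)\sin k\psi=b\,\frac{\cos\ka\psi}{\cos\psi}-a\,\frac{\sin\ka\psi}{\sin\psi},
\end{equation}
which we regard as a smooth function of $\xi\in(\xi_0,1]$. For $X=(X_0,X_1,X_2)$ with $X_0>|X_1|$, let
$$
\varrho(X)=\sqrt{X_0^2-X_1^2},\qquad \Gamma(X)=\frac1\varrho\,g\Big(\frac{X_2}\varrho\Big)\quad\hbox{when }\xi_0<\frac{X_2}{\varrho}\le1 .
$$

\begin{lemma}\label{gamma}
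We have $D^2\Gamma\ge0$ and $\Gamma_{X_2X_2}>0$.
\end{lemma}

\begin{proof}
It is enough to write $g$ as a sum of functions $1/\varphi$, where $\varphi(\xi)>0$, $\varphi'>0$ and $\varphi''\le0$ on $(\xi_0,1]$. Indeed, for such $\varphi$ we have $\varphi-\xi\varphi'\ge\varphi(0)>0$. Thus $\varrho\,\varphi(X_2/\varrho)$ is concave in $(\varrho,X_2)$ and increasing in $\varrho$. As $\varrho$ is concave in $X$, this function has a nonpositive Hessian in $X$. It is also positive, with positive derivative in $X_2$. Its reciprocal therefore has the two required properties.

Let $g_1=\frac{\cos\ka\psi}{\cos\psi}$ and $g_2=\frac{\sin\ka\psi}{\sin\psi}$. We claim that $\varphi=1/(g_1-\lambda g_2)$ is as above whenever $0\le\lambda\le\ka$. This settles the case $a/b<\ka$. By \eqref{param}, the remaining case is $\ka=\frac13$. It follows from the claim with $\lambda=0$, because then
$$
g=(b-a)g_1+\frac{2a}{1+2\xi},\qquad \xi_0=-\frac12 .
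$$

To prove the claim, note that $\omega=g_2/g_1=\tan\ka\psi/\tan\psi$ decreases from $\ka$ to $0$ on $(0,\frac\pi2)$. With a dot for $d/d\psi$, put $D_1=\dot g_1\cos^2\psi$ and $D_2=\dot g_2\sin^2\psi$. Then
\begin{gather*}
D_1=(1-\ka\omega)\sin\psi\cos\ka\psi,\qquad \sin k\psi=(1+\omega)\sin\psi\cos\ka\psi,\\
\dot D_1=(1-\ka^2)\cos\psi\cos\ka\psi,\qquad \dot D_2=(1-\ka^2)\sin\psi\sin\ka\psi .
\end{gather*}
Setting $\zeta=\dot g_2/\dot g_1$, we find
\begin{equation}\label{phi}
\frac{d\varphi}{d\xi}=\frac{1-\lambda\zeta}{k\cos^2\ka\psi}\cdot\frac{1-\ka\omega}{(1+\omega)(1-\lambda\omega)^2}.
\end{equation}
The logarithmic derivative in $\omega$ of the second factor is at most $\frac\ka{1-\ka\omega}-\frac1{1+\omega}<0$. So this factor increases with $\psi$.

Next, $1/\zeta=D_1\tan^2\psi/D_2$. Its numerator and denominator vanish at $\psi=0$, and the quotient of their derivatives is
$$
\frac1\omega+\frac{2(1-\ka\omega)}{(1-\ka^2)\,\omega\cos^2\psi},
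$$
which is increasing and larger than $3$. By the monotone form of l'H\^opital's rule, the same is true of $1/\zeta$. Hence \eqref{phi} is positive and increasing in $\psi$, that is, decreasing in $\xi$.
\end{proof}

The following constant rank theorem is the central step of the paper.

\begin{theorem}\label{rank}
Assume $\al_j<\al<2$, and let $u$ be a monotone solution with $H[f]\ge0$ on $\R\times[\xi_0,1]$. Then $u$ is admissible.
\end{theorem}

\begin{proof}
Since $q>0$, the derivative $f_\psi$ equals $-\sin\psi\cos\psi$ times a positive smooth function. Hence $f_\xi>0$ for $\xi_0<\xi\le1$, and $f_{\psi\psi}>0$ at $\psi=\frac\pi2$.

\smallskip
\noindent\emph{Step 1: the line $\psi=\frac\pi2$.} There $A_{12}=0$ and $A_{22}=f_{\psi\psi}>0$. Moreover, because $1<k<2$,
$$
\partial_\psi A_{11}=-k\cot\big(\tfrac{k\pi}2\big)f_{\psi\psi}>0 .
$$
If $A_{11}$ vanished at a point of this line, it would be negative for slightly smaller $\psi$. So $H[f]>0$ on the line.

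\smallskip
\noindent\emph{Step 2: a change of variables.} For $\xi_0<\xi\le1$, let
$$
y=\Big(\tanh kt,\frac{\xi}{\cosh kt}\Big),\qquad F(y)=\frac f{\cosh kt}.
$$
The map $(t,\xi)\mapsto y$ is a diffeomorphism onto a relatively open subset of the closed unit disk, and $\xi=1$ corresponds to $|y|=1$. The function $F$ is smooth up to the circle. Define
$$
P=(P_0,P_1,P_2)=(F-y\cdot DF,\,DF),\qquad X=\frac{(1,y)}F,\qquad \mathbf a=I-y\otimes y .
$$
Then $\varrho(X)=1/f$ and $\Gamma(X)=fg(\xi)$.

Fix a point and freeze $P$ there. The tangent plane of $F$ corresponds to the function $\Pi=P_0\cosh kt+P_1\sinh kt+P_2\xi$, which agrees with $f$ to first order at the point. In particular $P_2=f_\xi>0$. Since $H[\Pi]=0$, the matrices $H[f]$ and $A[f]$ are the Hessians of $f-\Pi$ in $(t,\xi)$ and in $(t,\psi)$, respectively. Thus $H[f]$ is congruent to $\cosh(kt)\,D^2F$.

The gradients of $y_1,y_2$ with respect to $(t,\psi)$ have Gram matrix $k^2\mathbf a/\cosh^2kt$. It follows that $f\operatorname{tr}A[f]=k^2F\operatorname{tr}(\mathbf aD^2F)$. Computing with $\Pi$, we also get
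\begin{align*}
f_{tt}+f_{\psi\psi}&=\operatorname{tr}A[f]+k^2(f-2P_2\xi),\qquad f_\psi=-kP_2\sin k\psi,\\
f_t^2+f_\psi^2&=k^2(P_1^2+P_2^2-P_0^2)+k^2f(f-2P_2\xi).
\end{align*}
We insert these in \eqref{eqf}, and use $2Mk=n$ and \eqref{defg}. The terms in $f^2$ cancel. After multiplication by $F$, we arrive at
\begin{equation}\label{eqF}
k^2F^2\operatorname{tr}(\mathbf aD^2F)=F\,\Theta(P,X),
\end{equation}
where
$$
\Theta(P,X)=(M+1)k^2(P_1^2+P_2^2-P_0^2)+\frac1M\varrho(X)^\sigma-kP_2\,\Gamma(X).
$$
As $0<\sigma<1$, the Hessian of $\varrho^\sigma=(X_0+X_1)^{\sigma/2}(X_0-X_1)^{\sigma/2}$ in $(X_0,X_1)$ is negative definite. Together with Lemma \ref{gamma} and $P_2>0$, this shows that
\begin{equation}\label{concave}
D^2_X\Theta\ \hbox{ is negative definite.}
\end{equation}

\smallskip
\noindent\emph{Step 3: the maximum principle.} We know that $D^2F\ge0$. Suppose that $D^2F(y)e=0$ at some point $y$, for a unit vector $e$. Then $F_{ee}$ has a minimum at $y$, so that
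$$
DF_{ee}(y)=-\delta y,\qquad\hbox{with $\delta=0$ if $|y|<1$ and $\delta\ge0$ if $|y|=1$.}
$$
We differentiate \eqref{eqF} twice in the direction $e$ at $y$, and denote these derivatives by primes.

We have $F''=0$, $P'=0$ and $P''=\delta(1,-y)$. Since $FX$ is affine, $FX''+2F'X'=0$. Also $X'\neq0$, because $y=(X_1,X_2)/X_0$. Therefore
$$
(F\Theta)''=F\big(D_X^2\Theta[X',X']+D_P\Theta\cdot P''\big).
$$
The last term vanishes if $|y|<1$. If $|y|=1$, then $y_2\Gamma=(b-\ka a)F$, and
$$
D_P\Theta\cdot P''=\delta\big(-2(M+1)k^2F+ky_2\Gamma\big)=\delta kF\,(b-\ka a-n-2k)\le0 .
$$
By \eqref{concave}, $(F\Theta)''<0$ in both cases.

For the left-hand side, let $S=F^2D^2F$ and $\mu=F'(y)/F(y)$, and consider
$$
Q(z)=D^2F(z)\big[e+\mu(z-y),\,e+\mu(z-y)\big]\ge0 .
$$
At $z=y$ we have $Q=0$, $DQ=-\delta y$ and
$$
D^2Q=D^2F_{ee}+4\mu D^2F_e+2\mu^2D^2F=S''/F^2 .
$$
If $|y|<1$, then $\operatorname{tr}(\mathbf aD^2Q)\ge0$. If $|y|=1$, then $\mathbf a$ is the projection on the tangent to the circle. In that case $\operatorname{tr}(\mathbf aD^2Q)+\delta$ is the second derivative of $Q$ along the circle, and so it is nonnegative.

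Finally, $\mathbf a'=-e\otimes y-y\otimes e$ and $\mathbf a''=-2e\otimes e$, while $Se=0$ and $S'e=-\delta F^2y$. Hence
$$
\big(\operatorname{tr}(\mathbf aS)\big)''=F^2\big(\operatorname{tr}(\mathbf aD^2Q)+4\delta\big)\ge0 .
$$
This contradicts \eqref{eqF}, and the proof is complete.
\end{proof}

We can now bound the admissible solutions.

\begin{theorem}\label{bound}
Let $u_i$ be admissible solutions with parameters $\al^i\to\al\in(\al_j,2]$. Then $u_i$ is bounded in $E$.
\end{theorem}

\begin{proof}
For an admissible solution, put $K=w(0,\frac\pi2)$. On the line $\psi=\frac\pi2$ the function $f$ is even and satisfies $f_{tt}>k^2f$. Since $w$ increases with $\psi$, this gives
\begin{equation}\label{decay}
w(t,\psi)\le K(\cosh kt)^{-M}.
\end{equation}
As $Mk=n/2$, we get $u\le2^MK$ in $B$. So it suffices to bound the numbers $K_i$.

Suppose that $K_i\to\infty$ along a subsequence. Let $\varepsilon_i=K_i^{-(p_i-1)/2}$ and
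\begin{equation}\label{resc}
v_i(\tau,z)=K_i^{-1}w_i\big(\varepsilon_i\tau,\tfrac\pi2-\varepsilon_i|z|\big),\qquad(\tau,z)\in\R\times\R^{b+1}.
\end{equation}
By \eqref{cyl} and elliptic estimates, a subsequence converges in $C^2_{\rm loc}$ to a solution of
$$
-\Delta v=v^p\quad\hbox{in }\R^{b+2},\qquad 0<v\le v(0)=1 .
$$
Under this scaling the lower order terms in $A[f_i]$ disappear. Hence $\Phi=v^{-1/M}$ is a convex function of $(\tau,|z|)$. It is nondecreasing in $|z|$, so it is convex in $\R^{b+2}$. It is also even in $\tau$, and therefore $\Phi(\tau,z)\ge\max\{\Phi(\tau,0),\Phi(0,z)\}$.

A convex function which is constant on a line is constant on every parallel line. Consequently $v$ is a function of $\eta\in\R^d$, where $\eta$ is one of $\tau$, $z$ or $(\tau,z)$, and
$$
v(\eta)\le C(1+|\eta|)^{-M}.
$$
We have $d\ge3$, since $v$ is positive, superharmonic and not constant.

We claim that $p\le\frac{d+2}{d-2}$. Suppose not, so that $m<\frac{d-2}2$. The function $v$ is the Newtonian potential of $v^p$ in $\R^d$. Thus, if $v=O(|\eta|^{-\beta})$ with $\beta>m$, then $v=O(|\eta|^{-\beta'})$ for every $\beta'<\min\{p\beta-2,d-2\}$. We have $(p\beta-2)-m=p(\beta-m)$, and we may start from $\beta=M>m$. Iterating, we get $v=O(|\eta|^{-\beta})$ for all $\beta<d-2$. Then $v\in L^{p+1}(\R^d)$ and $\nabla v\in L^2(\R^d)$, and Pohozaev's identity forces $p=\frac{d+2}{d-2}$. This contradiction proves the claim.

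The inequality $\al>\al_j$ means that $p>\frac{b+4}b$, so $d\ne b+2$. We are left with $v=v(z)$ and $d=b+1$. By the claim,
\begin{equation}\label{integr}
M(p+1)>m(p+1)\ge d .
\end{equation}
The function $f_i(0,\cdot)$ is convex in $\xi$, and $\xi-\xi_0$ is comparable to $\frac\pi2-\psi$ on $[0,\frac\pi2]$. Since $\Phi(0,\cdot)$ is not constant, it follows that, for large $i$,
$$
v_i(0,z)\le C(1+|z|)^{-M_i}\qquad\hbox{for all }|z|\le\frac\pi{2\varepsilon_i}.
$$
Now \eqref{ham} at $t=0$ gives
$$
\int_{S^{N-1}}(w_i)_\psi^2\le\frac2{p_i+1}\int_{S^{N-1}}w_i^{p_i+1},
$$
where the measure is a multiple of $\sin^a\psi\cos^b\psi\,d\psi$. We rescale this inequality. Using Fatou's lemma on the left, and \eqref{integr} with dominated convergence on the right, we obtain
$$
\int_{\R^d}|\nabla v|^2\le\frac2{p+1}\int_{\R^d}v^{p+1}<\infty .
$$
But testing the equation with $(v-\epsilon)_+$ and letting $\epsilon\to0$ gives $\int|\nabla v|^2=\int v^{p+1}$. As $p>1$, this is a contradiction.
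\end{proof}

\section{Proof of the main results}

When $j>N/2$, the a priori bound is of the usual subcritical type and needs no convexity. Identity \eqref{ham} is used in a similar way in \cite{Le}.

\begin{lemma}\label{sub}
Assume $j>N/2$, and let $u_i$ be monotone solutions with parameters $\al^i\to\al\in[2,\al_j)$. Then $u_i$ is bounded in $E$.
\end{lemma}

\begin{proof}
By Lemma \ref{kelvin}, $w_i$ is largest at $(0,\frac\pi2)$. If these maxima were unbounded, \eqref{resc} would produce a positive solution of $-\Delta v=v^p$ in $\R^{b+2}$, with $b=0$ or $p<\frac{b+4}b$. This is impossible: in the first case because $v$ is superharmonic in the plane, and in the second by \cite{GS}.

So, along subsequences, $w_i\to w$ in $C^2_{\rm loc}$, where $w$ is bounded and nonincreasing in $|t|$. As $t\to\infty$, $w$ tends to a solution $w_\infty\ge0$ of \eqref{cyl} which does not depend on $t$ and satisfies \eqref{ham}. Testing its equation with $w_\infty$ and comparing with \eqref{ham}, we find $w_\infty=0$.

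By the monotonicity in $|t|$, the functions $w_i$ are then uniformly small for large $|t|$ and large $i$. Fix $\beta\in(\frac n{2p},\frac n2)$. The comparison principle gives $w_i\le Ce^{-\beta|t|}$. Hence $|x|^{\al^i}u_i^{p_i}\le C|x|^{p_i\beta-\frac n2-2}$ in $B$. The right-hand side is bounded in $L^r(B)$ for some $r>\frac N2$, so $u_i=\mathcal G(|x|^{\al^i}u_i^{p_i})$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}(a)]
Let $I$ be the open interval with endpoints $\al_j$ and $2$. Let $\Sigma$ be the set of zeros $(\al,u)$ of $T$, with $\al\in I$, such that $u$ is admissible if $j<N/2$, and monotone if $j>N/2$. We must show that each slice $\Sigma_\al$ is nonempty. By Lemmas \ref{reg} and \ref{open}(a), $\Sigma$ is relatively open in the zero set of $T$.

Take a sequence $(\al^i,u_i)\in\Sigma$ with $\al^i\to\al\in I\cup\{2\}$. It is bounded, by Theorem \ref{bound} or Lemma \ref{sub}. By Lemma \ref{reg}, a subsequence converges to a normalized solution $u$ with $u_\psi\ge0$. There are two cases.
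\begin{itemize}
\item[(i)] If $\al=2$, then $u=U_2$ by Lemma \ref{poho}.
\item[(ii)] If $\al\in I$, then $u$ is not radial by Lemma \ref{local}(a), so it is monotone by Lemma \ref{mono}. When $j<N/2$ we also have $H[f]\ge0$ in the limit, and $u$ is admissible by Theorem \ref{rank}. Thus $(\al,u)\in\Sigma$.
\end{itemize}

Let $J\subset I$ be a compact interval. By (ii), the part of $\Sigma$ over $J$ is compact. Being relatively open in the zero set, it has a bounded open neighborhood $\mathcal O$ in $J\times E$ whose closure lies in $J\times E_+$ and contains no other zeros of $T$. By homotopy invariance, the Leray--Schauder degree $\deg(T(\al,\cdot),\mathcal O_\al,0)$ does not depend on $\al\in J$.

Now let $\al\in I$ be close to $2$. By (i), every element of $\Sigma_\al$ is close to $U_2$. Lemmas \ref{local}(b) and \ref{open}(b) then show that $\Sigma_\al$ consists of exactly one point, at which $D_uT$ is invertible. So the degree is $\pm1$ whenever $J$ contains such a value. As $J$ is arbitrary, $\Sigma_\al\ne\emptyset$ for every $\al\in I$.
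\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}(b)]
By Lemma \ref{kelvin} we may assume that $u$ is normalized. The case $\al=2$ is contained in Lemma \ref{poho}. Assume then $0<\al\le\al_j$. This implies $\ell<2$ and $0<a<b\le2m$.

We regard $s=e^{\ell t}$ and $\theta=\ell\psi$ as polar coordinates in a plane sector. In the rest of the proof, $\nabla$, $D^2$ and $\Delta$ refer to this plane. Let
$$
\phi=u^{-1/m},\qquad \chi=s\,(\sin^a\psi\cos^b\psi)^{\frac1{2m}},\qquad W=\Delta\phi+2m\nabla\log\chi\cdot\nabla\phi .
$$
Equation \eqref{P} becomes $\phi W=(m+1)|\nabla\phi|^2+\frac1{m\ell^2}$. Differentiating it, we get $\phi\nabla W=(2m+2)D^2\phi\,\nabla\phi-W\nabla\phi$. Bochner's formula with the weight $\chi^{2m}$ then yields
\begin{equation}\label{boch}
\operatorname{div}\big(\chi^{2m}\phi^{-2m}\nabla W\big)=(2m+2)\,\chi^{2m}\phi^{-2m-1}(\mathcal R_1+\mathcal R_2),
\end{equation}
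where
\begin{align*}
\mathcal R_1&=|D^2\phi|^2+2m(\nabla\log\chi\cdot\nabla\phi)^2-\frac{W^2}{2m+2},\\
\mathcal R_2&=-\frac{2m}\chi D^2\chi[\nabla\phi,\nabla\phi].
\end{align*}
We have $\mathcal R_1\ge0$, by $|D^2\phi|^2\ge\frac12(\Delta\phi)^2$ and the Cauchy--Schwarz inequality. Since $\chi$ is homogeneous of degree one, only the angular entry $(\chi_{\theta\theta}+\chi)/s^2$ of its Hessian is nonzero. Using $2m\ell=a+b$, we find
$$
\mathcal R_2=\left[\frac a{\sin^2\psi}\Big(1-\frac a{2m}\Big)+\frac b{\cos^2\psi}\Big(1-\frac b{2m}\Big)\right]\frac{\phi_\psi^2}{(\ell s)^4},
$$
and the bracket is positive.

We integrate \eqref{boch} over the sector. There is no flux through its sides, where $\chi$ vanishes and $W$ is smooth. The flux through the arc of radius $s$ is at most a constant times the maximum of $(s/\phi)^{2m}|W_t|=w^2|W_t|$ on that arc.

As $t\to-\infty$, $\phi$ tends to a positive constant, and its first and second derivatives in $(t,\psi)$ are $O(e^{2t})$. Also $\phi(t,\psi)=s^2\phi(-t,\psi)$. Since $\ell<2$, the formula for $\phi W$ shows that $W_t$ is bounded at both ends. Hence the flux tends to zero as $t\to\pm\infty$. It follows that $\mathcal R_2\equiv0$, so $\phi_\psi\equiv0$ and $u=U_\al$.
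\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $0<\al<2$. The inequality $\al_j<\al$ is equivalent to $j-1<\frac{(N-2)\al}{\al+2}$, and it implies $j<N/2$. It holds for exactly $\lceil\frac{(N-2)\al}{\al+2}\rceil$ values of $j\ge1$. For each of them, the proof of Theorem \ref{th3}(a) gives an admissible solution, which is nonradial and lies in $D^{1,2}(\R^N)$.

By \eqref{decay} and the strict monotonicity in $\psi$, the set where $|x|^{n/2}u$ attains its maximum is a sphere of dimension $j-1$. This dimension is unchanged by dilations and orthogonal transformations, so different values of $j$ give inequivalent solutions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $-2<\al<0$ all positive solutions are radial by \cite[Theorem 2]{GM}, and for $\al=0$ they are radial about some point by \cite{CGS}.

If $\al>0$, a solution can be radial only about the origin, since $|x|^\al=-u^{-p}\Delta u$. A nonradial solution is provided by Theorem \ref{th1} when $0<\al<2$, by \eqref{explicit} when $\al=2$ and $N$ is even, and by \cite{Le}, or Theorem \ref{th3}(a) with $j=N-1$, when $\al>2$.
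\end{proof}

\end{document}
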